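\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Res}{\mathcal{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the leading constants of the cover and hitting times of random hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\frac12<\alpha<1$, Kiwi, Schepers and Sylvester proved that the simple random walk on the giant component of a random hyperbolic graph has maximum hitting time $\Theta(n\log n)$ and cover time $\Theta(n\log^2 n)$. We show that both quantities have a deterministic leading constant, which we characterize by a variational formula. For all values of the parameters, the second constant is one quarter of the first. We also show that after a fraction $\gamma<1$ of the cover time, $n^{1-\sqrt{\gamma}+o(1)}$ vertices remain unvisited.
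\end{abstract}

\section{Introduction}\label{sec:intro}
The random hyperbolic graphs of Krioukov et al.~\cite{KPKVB10} are obtained by throwing points into a hyperbolic disk and joining those that are close to each other. They are sparse, clustered, and have power-law degrees~\cite{GPP12}, which has made them a standard model of complex networks. A basic question about such a model is how long a random walk needs to find a given vertex, and how long it needs to find all of them.

\medskip
For the giant component of the Erd\H{o}s--R\'enyi graph, Cooper and Frieze~\cite{CF08} determined the cover time including its leading constant. There, the vertices that are hardest to find lie on pendant paths, and the probability of such a path can be written down. For random hyperbolic graphs, Kiwi, Schepers and Sylvester~\cite{KSS24} determined the orders of magnitude of the cover time and of the maximum hitting time. Their result leaves open what the leading constants are, and whether they exist at all. The hard vertices now lie at the ends of long corridors running along the boundary of the disk. A corridor need not be a path, it may contain vertices of unbounded degree, and it may wind around itself. In this paper we control these corridors precisely enough to obtain both constants.

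\bigskip\noindent
\textbf{Model specification:}
Fix $\frac12<\alpha<1$ and $\nu>0$, and let $R:=2\log(n/\nu)$. The vertices of $G$ are the points of a Poisson process on the hyperbolic plane with intensity
\[
n\,\frac{\alpha\sinh(\alpha r)}{2\pi(\cosh(\alpha R)-1)}\,dr\,d\theta,\qquad 0\le r<R,\quad 0\le\theta<2\pi,
\]
in polar coordinates. Two vertices are adjacent if their hyperbolic distance is at most $R$. We write $\mathrm{Poi}_{\alpha,\nu}(n)$ for the law of $G$. With probability tending to $1$, the component $H$ containing the vertices with $r\le R/2$ has $\Omega(n)$ vertices~\cite{BFM15}, and all other components have polylogarithmic size~\cite{KM19}. We call $H$ the \emph{giant component}.

Let $d(v)$ be the degree of $v$ and $\vol(H):=\sum_{v\in H}d(v)$. Given $G$, let $\Pr_u$ and $\Ex_u$ refer to the simple random walk on $H$ started at $u$, and let $T_v$ be the time of its first visit to $v$. The \emph{maximum hitting time} and the \emph{cover time} are
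\[
\thit:=\max_{u,v\in H}\Ex_u T_v,\qquad \tcov:=\max_{u\in H}\Ex_u\max_{v\in H}T_v .
\]
We denote effective resistance in $G$ by $\Res(\cdot,\cdot)$.

\bigskip\noindent
\textbf{Main result and proof overview:}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\frac12<\alpha<1$ and $\nu>0$. There are constants $\kappa,\bar d\in(0,\infty)$, depending only on $\alpha$ and $\nu$, such that for $G$ chosen according to $\mathrm{Poi}_{\alpha,\nu}(n)$, in probability,
\[
\frac{\thit}{n\log n}\to\frac{\bar d}{\kappa},\qquad
\frac{\tcov}{n\log^2 n}\to\frac{\bar d}{4\kappa},\qquad
\frac{\max_{u,v\in H}\Res(u,v)}{\log n}\to\frac{2}{\kappa}.
\]
In particular, $\tcov/(\thit\log n)\to\frac14$.
\end{theorem}

Here $\bar d$ is the limit of $\vol(H)/n$, and $\kappa$ is given by~\eqref{eqn:kappa} below. We also describe how the covering proceeds. Let $U(t)$ be the number of vertices $v\in H$ with $T_v>t$.

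\begin{theorem}\label{thm:late}
Fix $\gamma,\eps>0$. With probability tending to $1$, the graph $G$ is such that the following holds with $\Pr_u$-probability $1-o(1)$, uniformly in $u\in H$. If $\gamma<1$, then
\[
n^{1-\sqrt\gamma-\eps}\le U(\gamma\tcov)\le n^{1-\sqrt\gamma+\eps},
\]
and if $\gamma>1$, then $U(\gamma\tcov)=0$.
\end{theorem}

The vertices that are not very close to the boundary of the disk form a \emph{core}, which behaves electrically like a single vertex. Both theorems follow once we know that about $n^{1-\kappa\xi}$ vertices have resistance at least $\xi\log n$ to the core.

Our starting point is the mechanism by which Kiwi and Mitsche~\cite{KM19} determined the order of the second largest component. On the one hand, an edge cannot pass a more central vertex without creating a connection to it, so whatever avoids the core is squeezed into a narrow sector. On the other hand, a structure near the boundary can be sealed off by vertex-free \emph{walls}, at a price low enough for polynomially many copies of it to appear. In~\cite{KM19} the two halves of this argument match up to constant factors. We need the exponential rates to match exactly.

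To achieve this we introduce \emph{valleys}: stretches of the boundary whose two end vertices are almost as central as any vertex in between. Valleys can be placed one after another so that their resistances add up, and $\kappa$ is the lowest price per unit of resistance that a valley can offer. For the lower bound we chain nearly optimal valleys and seal the chain with walls. For the upper bound we show that the route from any vertex to the core can be cut into $O((\log\log n)^3)$ pieces in disjoint sectors, each of which becomes a valley after adding at most one point. Hence no corridor is substantially cheaper than a chain of valleys.

\bigskip\noindent
\textbf{Related work:}
The closest earlier result is~\cite[Theorem~2]{KSS24}: with probability tending to $1$,
\begin{equation}\label{eqn:KSS}
\thit=\Theta(n\log n)\qquad\text{and}\qquad \tcov=\Theta(n\log^2n).
\end{equation}
We use its upper bound on $\thit$ to see that $\kappa>0$. Flows through nested cliques, as in our Lemma~\ref{lem:core}, are also used in~\cite{KSS24}. The spectral gap of $H$ was studied in~\cite{KM18}, and its diameter in~\cite{FK18,MS19}. The flat coordinates in which we work are those introduced by Fountoulakis and M\"uller~\cite{FM18} for their law of large numbers for the size of $H$.

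The factor $\frac14$ comes from the trade-off between the depth and the number of traps that already appears in~\cite{CF08}. Cutting a winding path into straight pieces that can be concatenated is in the spirit of the work of Hammersley and Welsh~\cite{HW62} on self-avoiding walks. Standard facts about networks and random walks are taken from~\cite{AF,LP16}.

\bigskip\noindent
\textbf{Notation:}
Asymptotics are as $n\to\infty$, and a.a.s.\ means with probability tending to $1$. A statement such as ``a.a.s.\ $X=o(a_n)$'' means that $X/a_n\to0$ in probability. We write $u\sim v$ for adjacency, and $N[v]$ for the set consisting of $v$ and its neighbors. Resistance in a graph $F$ is denoted by $\Res_F$, and a set appearing as an argument is contracted to one vertex. We use Rayleigh's monotonicity principle and the triangle inequality for resistances without further comment.

\section{Preliminaries}\label{sec:prelim}
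Let $N:=n/\nu$ and $\lambda:=\nu/\pi$. The point $(r,\theta)$ has \emph{position} $x:=N\theta/2$, on a circle of length $\pi N$, and \emph{weight} $w:=e^{(R-r)/2}$. From now on, $|x-x'|$ is distance along this circle, and a vertex is \emph{higher} than another if its weight is larger. For an arc $I$, we write $G[I]$ for the subgraph induced by the vertices with position in $I$.

The radial intensity differs from $n\alpha e^{-\alpha(R-r)}\,dr$ on $(-\infty,R]$ by $O(n^{1-2\alpha})=o(1)$ in total variation. We may therefore assume that the vertices form a Poisson process with intensity
\begin{equation}\label{eqn:mu}
\mu(dx\,dw):=2\alpha\lambda w^{-2\alpha-1}\,dx\,dw,\qquad w\ge1 .
\end{equation}
Thus the vertices of weight at least $h$ have density $\lambda h^{-2\alpha}$ along the circle. We call two points \emph{ideally adjacent} if $|x-x'|\le ww'$. In particular, this holds whenever $|x-x'|\le1$.

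Let $W=2^{j_0}$ be the least power of two with $W^{2-2\alpha}\ge\log^2n$. Then $\log^2n\le W\le(\log n)^{O(1)}$. The \emph{core} $B$ is the set of vertices of weight at least $W$.

Choose the integer $j_1$ so that $\pi N4^{-j_1}\in(\frac1{32},\frac18]$. For $j\le j_1$, divide the circle into $4^{j_1-j}$ equal arcs of \emph{generation} $j$, so that the divisions are nested. These arcs have length between $4^j/32$ and $4^j/8$. For an arc $A$ of generation $j$, let $K(A)$ be the set of vertices in $A$ with weight in $[2^j,2^{j+1})$.

\begin{lemma}\label{lem:good}
There is a constant $c>0$ such that the following event $\calG$ holds a.a.s.
\begin{enumerate}[(i)]
\item Two vertices are adjacent if $|x-x'|\le ww'/2$, and are not adjacent if $|x-x'|>2ww'$.
\item Two vertices of weight less than $2W$ are adjacent if and only if they are ideally adjacent.
\item $|K(A)|\ge c\,4^{(1-\alpha)j}$ for every arc $A$ of generation $j\in[j_0,j_1]$.
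\item Every arc of length $1$ contains at most $\log^2n$ vertices, and every vertex outside $B$ has degree at most $W^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Delta:=|r-r'|$. By the hyperbolic law of cosines, two vertices are adjacent if and only if
\[
\sin\frac{|x-x'|}{N}\le\frac{ww'}{N}
\left(\frac{(1-e^{-R-\Delta})(1-e^{-R+\Delta})}{(1-e^{-2r})(1-e^{-2r'})}\right)^{1/2}.
\]
Since $2\alpha>1$, a.a.s.\ all weights are at most $N/\log n$. The last factor is then $1+o(1)$ uniformly, and (i) follows from $2t/\pi\le\sin t\le t$ on $[0,\pi/2]$. For weights below $2W$, the threshold for $|x-x'|$ is $ww'+O(W^6/N^2)$. The expected number of pairs violating (ii) is thus $O(nW^6/N^2)=o(1)$.

The size of $K(A)$ is Poisson with mean $\Theta(4^{(1-\alpha)j})=\Omega(\log^2n)$. The number of vertices with $|x-x'|\le2Ww'$ for a given $x$ is Poisson with mean $O(W)$. Poisson tail bounds and a union bound give (iii) and (iv).
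\end{proof}

An edge $pq$ \emph{covers} a vertex $z\notin\{p,q\}$ if $x_z$ lies on the shorter arc between $x_p$ and $x_q$. The next lemma is the squeezing principle. Part (i) is~\cite[Lemma~9]{FK18} as used in~\cite{KM19}, and a version of (ii) appears in~\cite{FM18}.

\begin{lemma}\label{lem:squeeze}
Suppose that the edge $pq$ covers $z$.
\begin{enumerate}[(i)]
\item If $w_z\ge w_p$, then $z\sim q$.
\item If $z$ has a neighbor $z'\notin\{p,q\}$ that is not covered by $pq$, then there is an edge between $\{z,z'\}$ and $\{p,q\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The largest angle at which two points are adjacent is a non-increasing function of each radial coordinate. This gives (i). In (ii), the edge $zz'$ covers $p$ or $q$, say $q$. By (i), we have $z\sim p$ if $w_z\ge w_q$, and $q\sim z'$ otherwise.
\end{proof}

\begin{lemma}\label{lem:wire}
Let $S$ and $A$ be disjoint sets of vertices of a graph $F$, and let $z\in S$. If $\Res_{F[S]}(u,z)\le c$ for all $u\in S$, then $\Res_F(A,z)\le\Res_F(A,S)+c$. In particular, this holds if $S$ is the ball of radius $c$ around $z$ in $F$.
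\end{lemma}
\begin{proof}
The unit current flow from $A$ to $S$ uses no edge of $F[S]$, and delivers non-negative amounts $(a_u)_{u\in S}$ with sum $1$. Continue it by $\sum_u a_u\theta_u$, where $\theta_u$ is the unit current flow from $u$ to $z$ in $F[S]$. By convexity, this adds at most $c$ to the energy. Now apply Thomson's principle.
\end{proof}

\begin{lemma}\label{lem:core}
On $\calG$, we have $\Res_{G[B]}(b,b')\le\eps_n$ for all $b,b'\in B$, where $\eps_n=O(\log^{-2}n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:good}(i), two vertices of weight at least $2^j$ in a common arc of generation $j+1$ are adjacent. Let $b$ have weight in $[2^j,2^{j+1})$ with $j_0\le j<j_1$, and let $A_i$ be the arc of generation $i$ containing $b$. Send a unit flow from $b$ evenly to $K(A_{j+1})$, and then evenly through the complete bipartite graphs between $K(A_i)$ and $K(A_{i+1})$ up to $K(A_{j_1})$. By Lemma~\ref{lem:good}(iii), its energy is $O(4^{-(1-\alpha)j_0})=O(\log^{-2}n)$. A vertex of weight at least $2^{j_1}$ can send its flow evenly to $K(A_{j_1})$ in one step. Since $A_{j_1}$ is the whole circle, the difference of two such flows is a unit flow from $b$ to $b'$.
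\end{proof}

Hence $B\subseteq H$ on $\calG$. The \emph{depth} of a vertex $v\in H$ is $\rho(v):=\Res(v,B)$. By Lemmas~\ref{lem:wire} and~\ref{lem:core},
\begin{equation}\label{eqn:depth}
\rho(v)\le\Res(v,o)\le\rho(v)+\eps_n\qquad\text{for all $v\in H$ and $o\in B$}.
\end{equation}

We close this section with a law of large numbers for the volume.

\begin{lemma}\label{lem:vol}
There is a constant $\bar d\in(0,\infty)$ such that $\vol(H)/n\to\bar d$ in probability.
\end{lemma}
\begin{proof}
Fix $j\ge1$ and let $k:=\lceil 2j/(2\alpha-1)\rceil$. Call $v$ \emph{attached} if it is joined to a vertex of weight at least $2^j$ by a path whose vertices all have weight below $2^k$ and lie within distance $4^{k+1}$ of $v$. Let $Y_j$ count the pairs $(v,u)$ where $v$ is attached and $u$ is a neighbor of $v$ of weight below $2^k$. In both definitions we use ideal adjacency. The contribution of a unit arc to $Y_j$ has finite variance and depends only on the points within a bounded distance. By Chebyshev's inequality, $Y_j/n$ converges in probability to a constant $y_j$.

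Call $v$ \emph{regular} if
\begin{enumerate}[(a)]
\item $w_v<2^j$;
\item on each side of $v$ there is a vertex of weight at least $2^j$ within distance $4^j$;
\item no vertex $u$ with $w_u\ge2^k$ lies within distance $4^j+2^{j+1}w_u$ of $v$;
\item $K(A)\ne\emptyset$ for all arcs $A$ of generation in $[j,j_1]$ within distance $4^{k+1}$ of $v$.
\end{enumerate}
A typical vertex fails to be regular with probability
\[
O\Big(4^{-\alpha j}+4^{j-\alpha k}+2^{j-(2\alpha-1)k}+4^k\sum_{i\ge j}e^{-\Omega(4^{(1-\alpha)i})}\Big),
\]
which tends to $0$ as $j\to\infty$, uniformly in $n$.

Assume $\calG$ and let $v$ be regular. By (a) and (c), all its neighbors have weight below $2^k$. If $v$ is attached, then $v\in H$ by (d) and the proof of Lemma~\ref{lem:core}. Conversely, let $v\in H$ and take a shortest path from $v$ to the set of vertices of weight at least $2^j$. By Lemma~\ref{lem:squeeze}(i), no edge of this path except the last covers such a vertex. By (b), all its vertices except the last lie within distance $4^j$ of $v$, and by (c) the last one has weight below $2^k$. So $v$ is attached.

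Thus $|\vol(H)-Y_j|\le\sum_{v\text{ not regular}}D(v)$ on $\calG$, where $D(v)$ counts the $u\neq v$ with $|x_u-x_v|\le2w_uw_v$. Given $w_v$, this count is Poisson with mean $O(w_v)$, so it has bounded moments of every order below $2\alpha$. By the Mecke formula and H\"older's inequality, the sum has expectation at most $\delta_jn$, where $\delta_j\to0$. It follows that $(y_j)$ converges and that $\vol(H)/n$ tends to its limit. The limit is positive because $H$ has $\Omega(n)$ vertices.
\end{proof}

\section{The number of deep vertices}\label{sec:deep}
Consider the Poisson process with intensity~\eqref{eqn:mu} on the real line, with ideal adjacency. Let $h\ge1$, $0<\eta\le\frac14$ and $s\ge3$, and write $h^+:=(1+\eta)h$. An interval $I$ is an \emph{$(h,\eta,s)$-valley} if
\begin{enumerate}[(V1)]
\item all points in $I$ have weight less than $h^+$, and
\item $I$ contains points $y$ and $z$ of weight at least $h$, within distance $\frac18$ of its left and right endpoint respectively, whose resistance in the graph induced by $I$ is finite and at least $s$.
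\end{enumerate}
We call $y$ and $z$ the \emph{ends} of the valley. Let $q=q(h,\eta,s,L)$ be the probability that $[0,L]$ is such a valley, and define
\begin{equation}\label{eqn:kappa}
\kappa:=\inf_{h,\eta,s,L}\ \frac{\log(1/q)+2\lambda\eta h^{2-2\alpha}}{s-2}.
\end{equation}
The second term in the numerator will be the price of joining one valley to the next. An induced path on four points shows that $q>0$ for some choice of parameters, so $0\le\kappa<\infty$.

\begin{lemma}\label{lem:q}
If $q>0$, then $L>h^2$ and $q\le\exp\big(-\kappa(s-2)/(1+4\eta)\big)$.
\end{lemma}
\begin{proof}
The ends of a valley are not adjacent, so $L>h^2$. By (V1), we get $\log(1/q)\ge\lambda L(h^+)^{-2\alpha}\ge\frac12\lambda h^{2-2\alpha}$. The numerator in~\eqref{eqn:kappa} is therefore at most $(1+4\eta)\log(1/q)$.
\end{proof}

\subsection{Upper bound}
Throughout this subsection, $\eta:=1/\log\log n$ and $\delta:=\eta/8$. We work inside an arc of length $O(W^2)$, which we identify with an interval of the line. A \emph{cell} is an interval $[i\delta,(i+1)\delta)$ with $i\in\mathbb Z$, and a \emph{grid interval} is a union of consecutive cells. A vertex has \emph{level} $i$ if its weight is in $[(1+\eta)^i,(1+\eta)^{i+1})$. Vertices outside the core have $O((\log\log n)^2)$ possible levels. Below, $h$ always has the form $(1+\eta)^i<W$, and $s\ge3$ is an integer.

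A grid interval $[a,t)$ is an \emph{$(h,s)$-ramp} if, for every point $z$ of the box
\[
Z:=[t,t+\delta)\times[h,h+\delta/h^+],
\]
the points in $[a,t)$ together with $z$ make $[a,t+\delta)$ an $(h,\eta,s)$-valley. Mirror images of ramps are also called ramps. A \emph{block of value $s$} is a grid interval that is an $(h,\eta,s)$-valley or an $(h,s)$-ramp for some $h$. Being a block depends only on the points in the interval.

\begin{lemma}\label{lem:block}
A given grid interval is a block of value $s$ with probability at most
\[
(\log n)^{O(1)}\exp\big(-\kappa(s-2)/(1+4\eta)\big).
\]
\end{lemma}
\begin{proof}
There are $O((\log\log n)^2)$ choices of $h$. For valleys, apply Lemma~\ref{lem:q}. For ramps, note that independently of $[a,t)$, with probability $\mu(Z)e^{-\lambda\delta}\ge(\log n)^{-O(1)}$, the cell $[t,t+\delta)$ contains exactly one point and this point is in $Z$. A ramp is then extended to a valley, so Lemma~\ref{lem:q} applies again.
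\end{proof}

The next lemma is the main geometric step. It replaces the exit from a stretch of low vertices, which may lead to a much higher vertex, by an exit of standard height.

\begin{lemma}\label{lem:ramp}
Assume $\calG$. Let $I$ be a grid interval without core vertices, and let $J=[a,e)\subseteq I$ be a grid interval in which all weights are below $h^+$. Suppose that the first cell of $J$ contains a vertex $y$ with $w_y\ge h$, and that the cell $[e,e+\delta)\subseteq I$ contains a vertex $y'$ with $w_{y'}\ge h^+$. Let $C$ be the component of $y$ in $G[J]$, and suppose that some $u\in C$ has a neighbor $b$ in $I$ to the right of $J$.

Then either $\Res(y,y')<6$, or $J$ contains a block of value at least $\Res(y,y')-4$.
\end{lemma}
\begin{proof}
Adjacency in $I$ is ideal. We first show that we may assume
\begin{equation}\label{eqn:port}
b\in N[y']\qquad\text{and}\qquad w_b\ge h^+-\delta .
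\end{equation}
This holds for $b=y'$, so it suffices to show that~\eqref{eqn:port} holds or $u\sim y'$. Suppose that $x_b>x_{y'}$. By Lemma~\ref{lem:squeeze}(i), we have $y'\sim b$, and if $w_b\le w_{y'}$ then also $y'\sim u$. Suppose next that $x_b<x_{y'}$. Then $b$ and $y'$ share a cell and are adjacent. If $w_b<h^+-\delta$, then $x_{y'}-x_u\le(h^+-\delta)w_u+\delta\le h^+w_u$, so $u\sim y'$.

Let $S$ be the ball of radius $3$ around $y'$ in $G$. By~\eqref{eqn:port}, it contains $N[b]$ and $N[u]$. We assume $\Res(y,y')\ge6$, so that $y\notin S$. Put
\[
m:=\max_{c\in C}(x_c+hw_c),
\]
and let $t$ be the largest grid point with $t\le\min\{e,m-\delta\}$. Either $t=e$ or $t>m-2\delta$. In both cases $C$ lies to the left of $t$, since $hw_c\ge1$. Fix $z\in Z$. As $x_z\le m$, the point $z$ is adjacent to the vertex attaining the maximum.

We claim that every path in $C$ from $y$ to a neighbor $c$ of $z$ meets $S$. By the choice of $Z$,
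\[
x_c+hw_c\ge x_z-(w_z-h)w_c\ge t-\delta .
\]
If $t=e$, this gives $x_{y'}-x_c\le hw_c+2\delta\le h^+w_c$, so $c\sim y'$ and $c\in S$. Otherwise,
\[
x_c+hw_c\ge m-3\delta\ge x_u+hw_u-3\delta,
\]
and we distinguish three cases according to $D:=x_u-x_c$.
\begin{itemize}
\item If $|D|\le1$, then $c\in N[u]\subseteq S$.
\item If $D>1$, then $h(w_c-w_u)\ge D-3\delta\ge(1-3\delta)D$. Since $w_b\ge(1+\eta-\delta)h$ and $(1+\eta-\delta)(1-3\delta)\ge1$, we get $w_b(w_c-w_u)\ge D$. Hence $x_b-x_c\le w_bw_u+D\le w_bw_c$, and $c\in N[b]\subseteq S$.
\item If $D<-1$, note that $y$ is to the left of $u$, as otherwise the two would share a cell and $y\in S$. So the path contains $u$, or it has an edge $pp'$ with $x_p<x_u<x_{p'}$. By Lemma~\ref{lem:squeeze}(i), we have $p\sim u$ if $w_{p'}\le w_u$, and $p'\sim b$ otherwise.
\end{itemize}
This proves the claim.

Let $F$ be the graph formed by the points in $[a,t)$ and $z$. In $F$, the vertex $y$ is connected to $z$, and $S\cap C$ separates them. Using Lemma~\ref{lem:wire},
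\[
\infty>\Res_F(y,z)\ge\Res_{G[C]}(y,S\cap C)\ge\Res(y,S)\ge\Res(y,y')-3 .
\]
As $z\in Z$ was arbitrary, $[a,t)$ is an $(h,s)$-ramp with $s=\lfloor\Res(y,y')\rfloor-3$.
\end{proof}

Next we treat a path that goes straight across an interval.

\begin{lemma}\label{lem:straight}
Assume $\calG$. Let $I$ be a grid interval without core vertices. Let $p$ and $p'$ be vertices in its first and last cell that are connected in $G[I]$. Then $I$ contains $O((\log\log n)^2)$ disjoint blocks whose values sum to at least $\Res(p,p')-O((\log\log n)^2)$.
\end{lemma}
\begin{proof}
The level of a non-empty cell is the level of its highest vertex. Let $c_0,\dots,c_k$, from left to right, be the non-empty cells whose level exceeds that of all cells of $I$ to their left. Let $y_i$ be the highest vertex in $c_i$. For $i<k$, let $J_i$ consist of the cells from $c_i$ up to, but not including, $c_{i+1}$. Define $c'_i$, $y'_i$ for $i\le k'$, and $J'_i$ for $i<k'$, in the same way starting from the right. Thus $c_k$ and $c'_{k'}$ are the first and the last cell of maximal level. Let $J_k$ consist of these two cells and all cells between them. We have partitioned $I$ into $O((\log\log n)^2)$ intervals.

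Fix $i\le k$ and let $C$ be the component of $y_i$ in $G[J_i]$. All vertices of $I$ to the left of $J_i$ are lower than $y_i$. Consider an edge of $G[I]$ from such a vertex to a vertex $v$ that is not to the left of $J_i$. Either $v$ is in $c_i$ or the edge covers $y_i$, so $v\in N[y_i]$ by Lemma~\ref{lem:squeeze}(i). Moreover, $p$ is to the left of $J_i$ or in $c_i$. Following a path from $p$ to $p'$ in $G[I]$, we conclude that
\begin{equation}\label{eqn:alt}
\text{$p'\in C$, or some $u\in C$ has a neighbor in $I$ to the right of $J_i$.}
\end{equation}

If $i<k$, then $p'\notin J_i$. So Lemma~\ref{lem:ramp} applies to $J_i$, $y_i$ and $y_{i+1}$, with $h$ determined by the level of $y_i$. The same holds for the intervals $J'_i$ by symmetry.

If $i=k$, we claim that $y'_{k'}\in C$. In the first case of~\eqref{eqn:alt}, $p'$ and $y'_{k'}$ share a cell. In the second case, the neighbor of $u$ is lower than $y'_{k'}$. Then $u$ lies in $c'_{k'}$ or Lemma~\ref{lem:squeeze}(i) applies, so $u\in N[y'_{k'}]$. This proves the claim. Consequently, $J_k$ is a valley of value $\lfloor\Res_{G[J_k]}(y_k,y'_{k'})\rfloor$, unless this number is less than $3$.

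Finally, $p\in N[y_0]$ and $p'\in N[y'_0]$. The triangle inequality along $p,y_0,\dots,y_k,y'_{k'},\dots,y'_0,p'$ gives the lemma.
\end{proof}

It remains to show that the route to the core consists of few straight pieces.

\begin{lemma}\label{lem:turns}
Assume $\calG$ and let $v\in H\setminus B$. Within distance $W^2$ of $v$ there are $O((\log\log n)^3)$ disjoint blocks whose values sum to at least $\rho(v)-O((\log\log n)^3)$.
\end{lemma}
\begin{proof}
Let $v=v_0,v_1,\dots,v_m$ be a shortest path from $v$ to $B$. We may assume $m\ge4$. Let $\Sigma_i$ be the arc traced out by $v_0,\dots,v_i$. There is no core vertex within distance $1$ of $\Sigma_{m-2}$. Indeed, by Lemmas~\ref{lem:good}(i) and~\ref{lem:squeeze}(i), it would be adjacent to one of $v_0,\dots,v_{m-2}$. By Lemma~\ref{lem:good}(iii), the arc $\Sigma_{m-2}$ therefore has length at most $W^2/4$.

The edge $v_tv_{t+1}$ does not cover $v_i$ if $i\ge t+3$. For $i=m$ this follows from Lemma~\ref{lem:squeeze}(i), since $v_m$ is the highest vertex of the path. For smaller $i$ it follows by downward induction from Lemma~\ref{lem:squeeze}(ii), since a shortest path is induced. As $v_i$ is also not adjacent to $v_0,\dots,v_{i-2}$, we obtain
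\begin{equation}\label{eqn:outward}
\dist(x_{v_i},\Sigma_{i-2})>1\qquad\text{for $2\le i\le m-2$}.
\end{equation}

Let $e_1,e_2,\dots$ be the edges of $v_1,\dots,v_{m-2}$ that cover $v$, in their order along the path. Write $e_i=pq$ and $e_{i+3}=p'q'$. By~\eqref{eqn:outward}, the edge $p'q'$ covers $p$ and $q$. Since $p$ is adjacent to neither $p'$ nor $q'$,
\[
w_p(w_{p'}+w_{q'})<|x_{p'}-x_{q'}|\le w_{p'}w_{q'} .
\]
This says that $1/w_p>1/w_{p'}+1/w_{q'}$, and the same holds for $q$. So the sum of the inverse weights of the endpoints at least halves from $e_i$ to $e_{i+3}$. This sum lies in $[2/W,2]$, so there are $O(\log W)=O(\log\log n)$ such edges.

Hence $v_1,\dots,v_{m-2}$ splits into $O(\log\log n)$ maximal runs of vertices on the same side of $v$. Consider a run $v_a,\dots,v_b$ on the right with $b\ge a+2$; runs on the left are symmetric. Let $I$ be the smallest grid interval containing $v_{a+2},\dots,v_b$. By~\eqref{eqn:outward}, each of these vertices $v_i$ is more than $1$ to the right of $v_0,\dots,v_{i-2}$. So the intervals $I$ of different runs are disjoint. Moreover, the leftmost vertex $p$ among $v_{a+2},\dots,v_b$ is one of the first two, and the rightmost vertex $p'$ is one of the last two. Thus $\Res(v_a,v_b)\le\Res(p,p')+4$. The interval $I$ has no core vertex, so Lemma~\ref{lem:straight} applies to $I$, $p$ and $p'$. Summing over the runs and using $\rho(v)\le\Res(v_0,v_m)$ completes the proof.
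\end{proof}

\begin{proposition}\label{p:upper}
For fixed $\xi,\eps>0$, a.a.s.\ at most $n^{1-\kappa\xi+\eps}$ vertices of $H$ have depth at least $\xi\log n$.
\end{proposition}
\begin{proof}
Fix an arc of length $1$. Suppose that $\calG$ holds and that the arc contains such a vertex. By Lemma~\ref{lem:turns}, within distance $W^2$ of the arc there are $O((\log\log n)^3)$ disjoint blocks with values $s_i$ satisfying $\sum_i(s_i-2)\ge(\xi-o(1))\log n$. Lowering values if necessary, we may assume $s_i\le\log^2n$. There are $(\log n)^{O(1)}$ choices for the endpoints and the value of one block, and so $n^{o(1)}$ choices for the whole family. Disjoint intervals are independent. By Lemma~\ref{lem:block}, each choice occurs with probability at most
\[
n^{o(1)}\exp\Big(-\frac{\kappa}{1+4\eta}\sum_i(s_i-2)\Big)\le n^{-\kappa\xi+o(1)} .
\]
Cover the circle by $O(n)$ arcs of length $1$. By Lemma~\ref{lem:good}(iv), the number of vertices in question has expectation at most $n^{1-\kappa\xi+o(1)}$ on $\calG$. Now apply Markov's inequality.
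\end{proof}

\subsection{Lower bound}
A \emph{trap} is a set $T$ of vertices outside the core, together with a \emph{tip} $v\in T\cap H$ and a \emph{root} $b\in B$, such that $b$ is the only vertex outside $T$ with a neighbor in $T$. Note that $\rho(v)=\Res(v,b)$, and that there are no edges between disjoint traps.

\begin{proposition}\label{p:lower}
Fix $\xi,\eps>0$ with $\kappa\xi+\eps<1$. A.a.s.\ there are at least $n^{1-\kappa\xi-\eps}$ pairwise disjoint traps whose tips have depth at least $\xi\log n$.
\end{proposition}
\begin{proof}
Choose constants $h,\eta,s,L$ for which the ratio in~\eqref{eqn:kappa} is at most $\kappa+\eps/(4\xi)$. Let $k:=\lceil\xi\log n/(s-2)\rceil$ and $g:=2\eta h^2$. Place intervals $I_1,\dots,I_{k+8}$ of length $L$ from left to right, with a \emph{buffer} of length $g$ between consecutive ones. Let $I$ be the union of these intervals and buffers, and let
\[
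\calW:=\{(x,w):x\notin I,\ \dist(x,I)\le12h^+w\}.
\]
The two halves of $\calW$ will be the walls. Since $2\alpha>1$, we have $\mu(\calW)=O(1)$. Consider the following events, where $\calA$ and $\calC$ refer only to the points of weight below $2W$.
\begin{itemize}
\item[$\calA$:] Each $I_i$ is an $(h,\eta,s)$-valley, and no buffer contains a point of weight at least $h$.
\item[$\calC$:] The region $\calW$ contains exactly two points $z^*$ and $b$, both to the right of $I$. They satisfy
\[
w_{z^*}\in[4h^+,5h^+],\quad\dist(x_{z^*},I)\le\tfrac12,\qquad
w_b\in[W,2W),\quad\frac{\dist(x_b,I)}{h^+w_b}\in(2,3).
\]
\item[$\calS$:] No point $(x,w)$ with $w\ge2W$ satisfies $\dist(x,I)\le12h^+w$.
\end{itemize}
These events are independent, and
\begin{gather*}
\Pr(\calA)\ge\big(qe^{-2\lambda\eta h^{2-2\alpha}}\big)^{k+8}=\Omega(n^{-\kappa\xi-\eps/4}),\qquad
\Pr(\calC)=\Omega(W^{1-2\alpha}),\\
1-\Pr(\calS)=O(W^{-2\alpha}\log n+W^{1-2\alpha})=o(1).
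\end{gather*}
The event $\calA\cap\calC$ depends only on an arc of length $O(W)$. Repeat the construction in $\Omega(n/W)$ disjoint arcs. By Chernoff's bound, a.a.s.\ $\calA\cap\calC$ holds in at least $n^{1-\kappa\xi-\eps/2}$ of them. Conditionally on the points of weight below $2W$, Markov's inequality shows that a.a.s.\ $\calS$ holds for at least half of these. It remains to show that, on $\calG$, the three events produce a trap of the required depth.

Let $T$ consist of $z^*$ and the vertices in $I$, and let $y_i,z_i$ be the ends of $I_i$. By Lemma~\ref{lem:good}(i), no vertex outside $T\cup\{b\}$ has a neighbor in $T$, and the only neighbor of $b$ in $T$ is $z^*$. We have $z_i\sim y_{i+1}$ because their distance is at most $g+\frac14\le h^2$. Also $z_{k+8}\sim z^*\sim b$. So $T$ is a trap with tip $y_1$ and root $b$.

Fix $i\le k$. The neighbors of $z^*$ in $I$ are within distance $5(h^+)^2<8h^2$ of the right end of $I$. Since $L>h^2$, they lie to the right of $I_k$. We need two more observations about edges of $G[I]$.

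First, if $u\in I_i$ has a neighbor $u'$ to the right of $I_i$, then $u\in N[z_i]$. This is clear if $u$ is not to the left of $z_i$. Otherwise, if $u'$ is in the next buffer, it follows from Lemma~\ref{lem:squeeze}(i). If $u'$ is beyond that buffer, then
\[
x_{z_i}-x_u\le w_uh^+-g\le w_uh+\eta hh^+-g\le w_uh .
\]
In the same way, a vertex of $I_i$ with a neighbor to the left of $I_i$ belongs to $N[y_i]$.

Second, no edge jumps over $I_i$. Suppose that $j\in\{0,1,2\}$ of its endpoints lie outside the two buffers next to $I_i$. Its length would be at least $L+jg>(1+2j\eta)h^2$, whereas the product of the weights of its endpoints is at most $(1+\eta)^jh^2\le(1+2j\eta)h^2$.

Applying Lemma~\ref{lem:wire} twice in $G[I_i]$, the resistance there between the closed neighborhoods of $y_i$ and $z_i$ is at least $s-2$. So there is a function $f_i$ on $G[I_i]$ that equals $0$ on the first neighborhood and $1$ on the second, and has Dirichlet energy at most $1/(s-2)$. Extend it to $T\cup\{b\}$ by $0$ to the left of $I_i$ and by $1$ to the right. By the observations above, $f_i$ varies only along edges of $G[I_i]$. The function $f:=\sum_{i\le k}f_i$ thus has energy at most $k/(s-2)$, with $f(y_1)=0$ and $f(b)=k$. By Dirichlet's principle, $\rho(y_1)\ge k(s-2)\ge\xi\log n$.
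\end{proof}

We can now see that $\kappa>0$. By the commute time identity, $\vol(H)\Res(u,v)\le2\thit$ for all $u,v\in H$. So, by~\eqref{eqn:KSS} and Lemma~\ref{lem:vol}, there is a constant $\xi_0$ such that a.a.s.\ all depths are less than $\xi_0\log n$. If $\kappa=0$, this contradicts Proposition~\ref{p:lower} with $\xi=\xi_0$.

Propositions~\ref{p:upper} and~\ref{p:lower} now give, a.a.s.,
\begin{equation}\label{eqn:maxdepth}
\max_{v\in H}\rho(v)=\Big(\frac1\kappa+o(1)\Big)\log n .
\end{equation}

\section{Hitting and cover times}\label{sec:walk}
We assume $\calG$ and fix a vertex $o\in B$. By the proof of Lemma~\ref{lem:core}, $d(o)=\Omega(\log^2n)$. For $u,z\in H$, let $\Gamma(u,z)$ be the expected number of visits to $z$ before $T_o$ of the walk from $u$, divided by $d(z)$. Recall that
\begin{equation}\label{eqn:green}
\Gamma(z,u)=\Gamma(u,z)=\Pr_u(T_z<T_o)\,\Res(z,o)\le\Res(z,o).
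\end{equation}

\subsection{Maximum hitting time}
Let $M_v:=\max_u\Ex_uT_v$.

\begin{lemma}\label{lem:hit}
A.a.s., $M_o=o(n\log n)$ and, uniformly in $v\in H$, $M_v=\vol(H)\rho(v)+o(n\log n)$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:green} and~\eqref{eqn:depth}, we have $M_o\le\sum_{z\in H}d(z)(\rho(z)+\eps_n)$. Fix $\xi>0$. The vertices of depth below $\xi\log n$ contribute at most $\vol(H)(\xi\log n+\eps_n)$. The others contribute $o(n)$, by Proposition~\ref{p:upper}, Lemma~\ref{lem:good}(iv) and~\eqref{eqn:maxdepth}. As $\xi$ is arbitrary, $M_o=o(n\log n)$.

The commute time identity gives $\Ex_oT_v=\vol(H)\Res(o,v)-\Ex_vT_o$. Since $\Ex_oT_v\le M_v\le M_o+\Ex_oT_v$, the second claim follows from~\eqref{eqn:depth}.
\end{proof}

Lemmas~\ref{lem:hit} and~\ref{lem:vol} and equation~\eqref{eqn:maxdepth} give the statement about $\thit$ in Theorem~\ref{thm:main}. For the resistance, $\Res(u,v)\le\rho(u)+\rho(v)+2\eps_n$ always holds by~\eqref{eqn:depth}, while $\Res(u,v)\ge\rho(u)+\rho(v)$ for the tips of two disjoint traps. So that statement follows from~\eqref{eqn:maxdepth} and Proposition~\ref{p:lower}.

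\subsection{Cover time}
Let $t^*:=\vol(H)\log^2n/(4\kappa)$.

\begin{lemma}\label{lem:coverUp}
For fixed $\gamma,\eps>0$, a.a.s.\ $\max_u\Ex_uU(\gamma t^*)\le n^{1-\sqrt\gamma+\eps}$.
\end{lemma}
\begin{proof}
We use Kac's moment argument. The number of tuples $0\le t_1\le\dots\le t_k<T_v$ is at least $T_v^k/k!$. By the Markov property, its expectation is at most $M_v^k$. Summing the exponential series, we get for $0<\sigma<1$
\[
\Pr_u(T_v>t)\le\sigma^{-1}\exp\big(-(1-\sigma)t/M_v\big).
\]
Fix a small $\sigma$. Let $V_i$ be the set of vertices of $H$ with $i\sigma\le\rho(v)/\log n<(i+1)\sigma$. By~\eqref{eqn:maxdepth}, only boundedly many of these sets are non-empty. Proposition~\ref{p:upper} gives $|V_i|\le n^{1-\kappa i\sigma+\sigma}$, which also holds a.a.s.\ for $i=0$. Lemma~\ref{lem:hit} gives $M_v\le(i+2)\sigma\vol(H)\log n$ on $V_i$. With $a:=\kappa(i+2)\sigma$, the contribution of $V_i$ to $\Ex_uU(\gamma t^*)$ is at most
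\[
\sigma^{-1}n^{1+\sigma+2\kappa\sigma-a-(1-\sigma)\gamma/(4a)}\le\sigma^{-1}n^{1+\sigma+2\kappa\sigma-\sqrt{(1-\sigma)\gamma}},
\]
by the inequality of arithmetic and geometric means. Taking $\sigma$ small enough proves the lemma.
\end{proof}

\begin{lemma}\label{lem:coverLow}
For fixed $0<\gamma<1$ and $\eps>0$, a.a.s.\ $\min_u\Pr_u\big(U(\gamma t^*)\ge n^{1-\sqrt\gamma-\eps}\big)=1-o(1)$.
\end{lemma}
\begin{proof}
We may assume $\eps<1-\sqrt\gamma$. Choose $\gamma'\in(\gamma,1)$ with $\sqrt{\gamma'}<\sqrt\gamma+\eps/3$, and put
\[
\xi:=\frac{\sqrt{\gamma'}}{2\kappa},\qquad \ell:=\frac{\gamma'\log^2n}{4\kappa},\qquad k:=\lceil\ell\,d(o)\rceil .
\]
By Proposition~\ref{p:lower}, there is a set $A$ of at least $n^{1-\sqrt{\gamma'}/2-\eps/3}$ tips of disjoint traps, all of depth at least $\xi\log n$.

Consider the first $k$ excursions of the walk from $o$ after time $T_o$. They are independent. One excursion has mean length $\vol(H)/d(o)$. Its length has second moment $(2\Ex_\pi T_o+1)\vol(H)/d(o)$, where $\pi$ is the stationary distribution~\cite[Chapter~2]{AF}. By Lemma~\ref{lem:hit} and Chebyshev's inequality, with probability $1-o(1)$ the $k$ excursions together last $(1+o(1))\ell\vol(H)>\gamma t^*$ steps.

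Let $X$ be the number of tips in $A$ that all $k$ excursions miss. An excursion hits a set $S\not\ni o$ with probability $1/(d(o)\Res(o,S))$. Since $\Res(o,v)\ge\rho(v)$ and $d(o)\to\infty$, a tip $v\in A$ is missed with probability at least
\[
\Big(1-\frac1{d(o)\rho(v)}\Big)^k=(1+o(1))e^{-\ell/\rho(v)} .
\]
As $\ell/\rho(v)\le\frac12\sqrt{\gamma'}\log n$, the mean of $X$ is at least $(1-o(1))n^{1-\sqrt{\gamma'}-\eps/3}$, which tends to infinity.

For distinct $v,v'\in A$, let $\beta:=1/\rho(v)+1/\rho(v')$. The two traps are in parallel, so $\Res(\{v,v'\},B)=1/\beta$. By Lemmas~\ref{lem:wire} and~\ref{lem:core}, $\Res(\{v,v'\},o)\le1/\beta+\eps_n$. Both tips are therefore missed with probability at most
\[
\exp\Big(-\frac{\ell}{1/\beta+\eps_n}\Big)\le\exp(-\ell\beta+\ell\beta^2\eps_n)=(1+o(1))e^{-\ell/\rho(v)}e^{-\ell/\rho(v')},
\]
because $\ell\beta^2=O(1)$. By Chebyshev's inequality, $X$ is at least half its mean with probability $1-o(1)$.

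It remains to consider the walk before time $T_o$, which is independent of the excursions. Let $v\in A$ be the tip of a trap with root $b$ that does not contain the starting vertex $u$. The walk must visit $b$ before $v$, so by~\eqref{eqn:green},
\[
\Pr_u(T_v<T_o)\le\Pr_b(T_v<T_o)=\frac{\Gamma(v,b)}{\Res(v,o)}\le\frac{\eps_n}{\rho(v)}=o(1).
\]
At most one of the traps contains $u$. So, given the excursions, the expected number of the $X$ missed tips visited before $T_o$ is at most $1+o(X)$. Hence $U(\gamma t^*)\ge X/2\ge n^{1-\sqrt\gamma-\eps}$ with probability $1-o(1)$.
\end{proof}

We can now finish the proofs. For $\gamma>1$, Lemma~\ref{lem:coverUp} shows that from every starting vertex the walk covers $H$ within $\gamma t^*$ steps with probability $1-o(1)$. Restarting after each failure gives $\tcov\le(\gamma+o(1))t^*$. For $\gamma<1$, Lemma~\ref{lem:coverLow} gives $\tcov\ge(\gamma-o(1))t^*$. Thus a.a.s.\ $\tcov=(1+o(1))t^*$, which together with Lemma~\ref{lem:vol} completes the proof of Theorem~\ref{thm:main}. Since $U$ is non-increasing, Theorem~\ref{thm:late} follows from Lemmas~\ref{lem:coverUp} and~\ref{lem:coverLow} and Markov's inequality.

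\section{Final remarks}
Formula~\eqref{eqn:kappa} characterizes $\kappa$, and every choice of parameters in it gives an upper bound on $\kappa$, but we do not have a closed expression for this constant. The ratio $\frac14$ and the exponent $1-\sqrt\gamma$ do not depend on its value.

Our estimate of the number of deep vertices loses a factor $n^{o(1)}$. Finding the fluctuations of $\thit$, or the second order term of $\tcov$, would require removing this loss, perhaps through a renewal description of a long corridor.

\end{document}
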